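\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\Sph{{\mathbb S}}
\def\CC{{\mathcal C}}
\def\QQ{{\mathcal Q}}
\def\XX{{\mathcal X}}
\def\Short{{\mathcal S}}
\def\one{{\bf 1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Poi}{Poi}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem*{theoA}{Theorem~A}
\newtheorem*{theoB}{Theorem~B}
\newtheorem*{theoC}{Theorem~C}
\newtheorem*{theoD}{Theorem~D}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{How long does a random walk in $\R^n$ take to surround the origin?}
\author{Claude}
\date{Autonomous unpublished manuscript}

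\begin{document}
\maketitle

\begin{abstract}
Let $T$ be the first time at which the origin is an interior point of the convex hull of a random walk in $\R^n$.
Tikhomirov and Youssef proved that $T\le e^{Cn}$ with high probability for the Gaussian walk and for the standard walk on $\Z^n$.
We compare the law of $T$ for an arbitrary walk with the law for the Gaussian walk, using only one-dimensional marginals.
As a consequence, $(\ln T-2n)/(2\sqrt n)$ is asymptotically standard normal for centered walks under a weak third moment condition, without symmetry or general position.
For every symmetric walk with step $\xi$, we show that $T$ equals $\sup_E e^{2\codim E}/\P\{\xi\notin E\}$ up to a factor $e^{O(\sqrt n)}$, where $E$ runs over proper subspaces.
Finally, for the standard walk on $\Z^n$ we prove that, for all $N$, the probability $\P\{T>N\}$ exceeds its Gaussian counterpart by a factor of at most $1+\frac1{8n}+O(n^{-2})$. The constant $\frac18$ is optimal.
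\end{abstract}

\section{Introduction}

In this paper, a {\it random walk} in $\R^n$ is a sequence $W(k)=\xi_1+\dots+\xi_k$, where the steps $\xi_i$ are independent copies of a random vector $\xi$. We study its {\it absorption time}
$$T:=\inf\bigl\{N:\,0\mbox{ is an interior point of }\conv\{W(k):\,1\le k\le N\}\bigr\}.$$
The problem of estimating $T$ in high dimension goes back to I.~Benjamini.
For the standard walk on $\Z^n$, Eldan \cite{E} showed that $T$ typically lies between $\exp(cn/\ln n)$ and $\exp(Cn\ln n)$.
Tikhomirov and Youssef \cite[Theorem~A]{TY} removed the logarithm from the upper bound: for the standard walk and for the walk with standard Gaussian steps,
\begin{equation}\label{eq-TY}
\P\{T>e^{Cn}\}\le e^{-n},
\end{equation}
where $C$ is a large universal constant.

The Gaussian case was later solved by Kabluchko, Vysotsky and Zaporozhets \cite{KVZ}. We quote their formula in the form given in \cite[Proposition~21]{KT}.
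Let $V_N$ be a sum of independent Bernoulli variables with parameters $\frac1{2i}$, $i=2,\dots,N$ (so $V_0=V_1=0$), and put
$$p_j(N):=\P\{V_N\ge j\},\qquad q_j(N):=1-p_j(N),\qquad j\in\Z.$$
If $\xi$ is symmetric and gives no mass to affine hyperplanes, then
\begin{equation}\label{eq-KVZ}
\P\{T>N\}=q_n(N).
\end{equation}
In particular, for such walks $\ln T$ is close to $2n$, with Gaussian fluctuations of size $2\sqrt n$.
Exact formulas for the Brownian motion in continuous time were recently found by Kabluchko \cite{K}.

Both assumptions are needed for \eqref{eq-KVZ}. For symmetric lattice walks, \cite{KVZ} gives
\begin{equation}\label{eq-onesided}
\P\bigl\{0\notin\conv\{W(k):\,1\le k\le N\}\bigr\}\le q_n(N)\le\P\{T>N\},
\end{equation}
which bounds $T$ from below only. To our knowledge, \eqref{eq-TY} has remained the best upper bound on $T$ for the standard walk.
Bolotin and Zaporozhets \cite{BZ} have recently expressed the leftmost probability in \eqref{eq-onesided}, for an arbitrary walk, through convex hulls of independent vectors indexed by the cycles of a random permutation.
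They do not consider asymptotics in the dimension, but their representation is our starting point.

Our first theorem is a stable version of \eqref{eq-KVZ}. For a random walk $W$, set
$$\alpha_k:=\inf_{u\in\Sph^{n-1}}\P\{\langle W(k),u\rangle<0\}\in\bigl[0,\tfrac12\bigr],
\qquad \Delta:=\sum_{k=1}^\infty\frac1k\Bigl(\frac12-\alpha_k\Bigr).$$

\begin{theoA}
For any $n,N\in\N$ and any random walk in $\R^n$ with $\Delta<\infty$, we have
\begin{equation}\label{eq-additive}
\bigl|\P\{T>N\}-q_n(N)\bigr|\le\frac{8(\Delta+1)}{\sqrt n}
\end{equation}
and
\begin{equation}\label{eq-multiplicative}
\tfrac1{200}\,e^{-\Delta}q_n(N)\le\P\{T>N\}\le 4e^{\Delta}q_n(N).
\end{equation}
If $\E\xi=0$ and $0<\E|\langle\xi,u\rangle|^3\le B\,(\E\langle\xi,u\rangle^2)^{3/2}<\infty$ for all $u\in\Sph^{n-1}$, then $\Delta\le\ln B+4$.
\end{theoA}

For centered walks with $B=e^{o(\sqrt n)}$, it follows that $(\ln T-2n)/(2\sqrt n)$ converges in distribution to a standard Gaussian variable as $n\to\infty$.
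If only $B=e^{o(n)}$, then for large $n$ the estimate \eqref{eq-TY} holds with any $C>C_*$ and fails with any $C<C_*$, where $C_*=6.29\ldots$; see Corollary~\ref{cor-clt}.
The standard walk on $\Z^n$ has $B=\sqrt n$.

When $\Delta$ is large, $\ln T$ need not be close to $2n$: the walk may be delayed because it rarely moves transversally to some subspace.
The second theorem says that for symmetric walks there is no other source of delay. It requires no moments.

\begin{theoB}
There are universal constants $C,c>0$ such that the following holds. Let $\xi$ be symmetric and not supported on a proper linear subspace of $\R^n$, and let
$$\Lambda:=\sup_{E}\Bigl(2\codim E+\ln\frac1{\P\{\xi\notin E\}}\Bigr),$$
where the supremum is over all linear subspaces $E\ne\R^n$. Then
$$\P\bigl\{|\ln T-\Lambda|\ge x\bigr\}\le C\exp\bigl(-c\min(x,x^2/n)\bigr),\qquad x>0.$$
The bound for $\P\{\ln T\le\Lambda-x\}$ holds without the symmetry assumption.
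\end{theoB}

The scale $\sqrt n$ is optimal, by \eqref{eq-KVZ}. Since $\Lambda\ge2n$, no random walk at all absorbs the origin substantially earlier than $e^{2n}$.

For the standard walk, we identify the leading term of the error in \eqref{eq-KVZ}, with a remainder that is small relative to both tails.

\begin{theoC}
There are universal constants $C$ and $n_0$ such that the standard walk on $\Z^n$ has the following property. If $n\ge n_0$, $N\ge e^{\sqrt n}$ and $z:=\max(1,n/\ln N)$, then
\begin{equation}\label{eq-expansion}
\Bigl|\P\{T>N\}-q_n(N)-\frac{q_n(N)-q_{n-2}(N)}{8n}\Bigr|\le\frac{Cz^4}{n^2}\min\bigl(p_n(N),q_n(N)\bigr).
\end{equation}
Moreover, for all $n,N\in\N$,
\begin{equation}\label{eq-ratio}
1\le\frac{\P\{T>N\}}{q_n(N)}\le1+\frac1{8n}+\frac C{n^2}.
\end{equation}
\end{theoC}

\begin{rem}
Since $q_{n-2}(N)/q_n(N)\to0$ as $N\to\infty$, the constant $\frac18$ in \eqref{eq-ratio} cannot be decreased.
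Together with the local limit theorem for $V_N$, formula \eqref{eq-expansion} also gives
$\sup_N|\P\{T>N\}-q_n(N)|\sim(32\pi)^{-1/2}n^{-3/2}$.
\end{rem}

We now describe the proofs. The cycle representation replaces the $N$ positions of the walk by about $\ln N$ independent vectors, each distributed as $W(k)$ for some $k$.
Most of them are split almost evenly by every hyperplane through the origin.
So we need a version of Wendel's formula \cite{W} which tolerates a small imbalance, allows different distributions, and loses no constant factor.
For $\alpha\in[0,1]^m$, let $S(\alpha)$ be a sum of independent Bernoulli variables with parameters $\alpha_1,\dots,\alpha_m$. We write ``$\pos$'' for the positive hull.

\begin{theoD}
Let $X_1,\dots,X_m$ be independent random vectors in $\R^n$, and let $\alpha,\beta\in[0,1]^m$ satisfy
$\alpha_i\le\P\{\langle X_i,u\rangle<0\}\le\beta_i$ for all $u\in\Sph^{n-1}$ and $i\le m$.
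If $Y$ is an independent standard Gaussian vector, then
$$\P\{S(\alpha)\ge n\}\le\P\bigl\{Y\in\pos\{X_1,\dots,X_m\}\bigr\}\le\P\{S(\beta)\ge n\}.$$
\end{theoD}

The left inequality is essentially known. It is a probabilistic form of the optimal colorful fractional Helly theorem of Bulavka, Goodarzi and Tancer \cite[Theorem~10]{BGT}, and for identically distributed vectors it is of the same type as the bound of Campi and Garatti \cite{CG}.
We prove both inequalities by a short dimension count in the spirit of Alon and Kalai \cite{AK}; the first one also uses B\'ar\'any's nearest point argument \cite{Ba}.
For other extensions of Wendel's formula, see \cite{WW}, \cite{HLO} and \cite{T}.

For symmetric walks, averaging over signs turns absorption into a question about the {\it rank} of a random family of vectors. Theorems~B and~C are obtained by studying this rank.

\medskip
Section~\ref{sec-prel} collects notation and known facts. Theorem~D is proved in Section~\ref{sec-hulls} and Theorem~A in Section~\ref{sec-walks}. Sections~\ref{sec-symmetric} and~\ref{sec-lattice} contain the proofs of Theorems~B and~C.

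\section{Preliminaries}\label{sec-prel}

The letters $C,c$ denote positive universal constants which may change from line to line.
We write $[M]=\{1,\dots,M\}$ and $t_+=\max(t,0)$. By $\Poi(\lambda)$ we denote a Poisson variable with mean $\lambda$, and by $Y$ a standard Gaussian vector in $\R^n$ independent of everything else.
For a cone $K\subset\R^n$, let $K^+:=\{u:\,\langle u,x\rangle\ge0\mbox{ for all }x\in K\}$. Put
$$\CC_N:=\pos\{W(1),\dots,W(N)\},\qquad \CC_0:=\{0\}.$$
Then $T\le N$ if and only if $\CC_N=\R^n$.

The inequality $1-\frac1{2i}\ge(1-\frac1i)^{1/2}$ has two consequences. First, the summands of $V_N$ with indices $i>M\ge1$ all vanish with probability at least $\sqrt{M/N}$, whence
\begin{equation}\label{eq-q-regular}
q_n(M)\le\sqrt{N/\max(M,1)}\;q_n(N),\qquad 0\le M\le N,\quad N\ge1.
\end{equation}
Second, the $i$-th summand is stochastically dominated by $\Poi(\frac12\ln\frac i{i-1})$, whence
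\begin{equation}\label{eq-q-poisson}
\P\{\Poi(\tfrac12\ln N)<n\}\le q_n(N).
\end{equation}

Let $\sigma$ be a uniform permutation of $[N]$, independent of the walk. To each cycle $\gamma$ of $\sigma$ we attach the {\it cycle sum} $X_\gamma:=\sum_{i\in\gamma}\xi_i$ and an independent variable $U_\gamma$, uniform on $[0,1]$.
Given $\sigma$, the vectors $X_\gamma$ are independent, and $X_\gamma$ is distributed as $W(|\gamma|)$. Let $\QQ_N$ be the positive hull of all cycle sums.

We call $\gamma$ {\it marked} if $U_\gamma<\frac12$. Let $\XX_N$ be the family of sums over marked cycles (with multiplicities), $Z_N$ its cardinality and $R_N$ its rank.
The number of cycles of $\sigma$ is distributed as a sum of independent Bernoulli variables with parameters $1/i$, $i\le N$. Hence, for $N\ge1$,
\begin{equation}\label{eq-Z}
Z_N\mbox{ is distributed as }V_N+\delta,
\end{equation}
where $\delta$ is an independent Bernoulli variable with parameter $\frac12$.

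If $m=k_1+\dots+k_j\le N$, then the expected number of ordered $j$-tuples of distinct cycles of lengths $k_1,\dots,k_j$ is $1/(k_1\cdots k_j)$. Given that a particular such tuple is present, the rest of $\sigma$ is uniform. Thus, for any bounded measurable $h$,
\begin{equation}\label{eq-palm}
\E\sum h\bigl(X_{\gamma_1},\dots,X_{\gamma_j};\XX'\bigr)
=\frac{\E\,h\bigl(W_1(k_1),\dots,W_j(k_j);\XX_{N-m}\bigr)}{2^jk_1\cdots k_j}.
\end{equation}
Here the sum is over ordered tuples of distinct marked cycles of lengths $k_1,\dots,k_j$, the family $\XX'$ consists of the sums over the other marked cycles, and $W_1,\dots,W_j$ are copies of $W$, independent of each other and of $\XX_{N-m}$.

For $t\ge1$, let $G_t$ be an independent geometric variable with $\P\{G_t=M\}=t^{-1}s^M$, $M\ge0$, where $s=1-1/t$. Note that
\begin{equation}\label{eq-geometric}
\P\{G_N\le N\}\ge\tfrac12,\qquad\P\{G_{N+1}\ge N\}\ge\tfrac1e.
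\end{equation}
By a theorem of Shepp and Lloyd \cite{SL}, in a uniform permutation of $[G_t]$ the numbers of cycles of lengths $k=1,2,\dots$ are independent Poisson variables with means $s^k/k$. These means add up to $\ln t$.

Finally, we use the two Euler characteristics $\chi$ and $\kappa$ (see \cite[Section~3.4]{BS}). Both are linear functionals on the span of the indicators of polyhedra in $\R^n$.
The first equals $1$ on every nonempty closed polyhedron. The second equals $(-1)^d$ on every nonempty relatively open polyhedron of dimension $d$, and vanishes on every closed polyhedral cone which is not a linear subspace.
The next lemma is a conic variant of the identity of Bolotin and Zaporozhets \cite[Theorem~1.1]{BZ}.

\begin{lemma}\label{lem-cycles}
For any random walk and any $N\ge0$,
$$\P\{Y\notin\CC_N\}=\P\{Y\notin\QQ_N\}\qquad\mbox{and}\qquad\E\,\kappa(\CC_N^+)=\E\,\kappa(\QQ_N^+).$$
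\end{lemma}
\begin{proof}
Fix the steps, and let $\CC_\sigma$ be the positive hull of the partial sums of $\xi_{\sigma(1)},\dots,\xi_{\sigma(N)}$.
Spitzer's combinatorial lemma \cite[Theorem~2.2]{S} states that, for real $y_1,\dots,y_N$, the variables
$\max_k(y_{\sigma(1)}+\dots+y_{\sigma(k)})_+$ and $\sum_\gamma(\sum_{i\in\gamma}y_i)_+$ have the same law.
Taking $y_i=-\langle\xi_i,u\rangle$ and comparing the atoms at zero, we get
$$\E_\sigma\one_{\CC_\sigma^+}(u)=\E_\sigma\one_{\QQ_N^+}(u),\qquad u\in\R^n.$$
By separation, a polyhedral cone $K$ misses $Y$ if and only if $K^+$ meets the hyperplane $H:=\{u:\,\langle u,Y\rangle=-1\}$.
Apply the linear functionals $f\mapsto\chi(f\one_H)$ and $\kappa$ to the last identity, and take expectations. Since $\CC_\sigma$ has the law of $\CC_N$, the lemma follows.
\end{proof}

\section{Positive hulls of independent vectors}\label{sec-hulls}

We first prove Theorem~D for uniform distributions on finite lists of vectors.

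\begin{lemma}\label{lem-finite}
Let $x_{i,\ell}\in\R^n$ ($i\in[m]$, $\ell\in[M]$), and let $v$ be a vector which is not in the span of any $n-1$ or fewer of them. Assume that integers $r_i,s_i\in[0,M]$ satisfy
$$r_i\le|\{\ell:\,\langle x_{i,\ell},u\rangle<0\}|\le s_i\quad\mbox{for all }u\ne0\mbox{ and }i\le m.$$
For $a\in[M]^m$, set $K(a):=\pos\{x_{i,a_i}:\,i\le m\}$, and let $A:=\{a:\,v\in K(a)\}$. Then
$$\P\{S(r/M)\ge n\}\le M^{-m}|A|\le\P\{S(s/M)\ge n\}.$$
\end{lemma}
\begin{proof}
{\it The lower bound.} Take $a\notin A$. Let $w$ be the point of $K(a)$ nearest to $v$, and put $u:=w-v\ne0$ and $d(a):=\|u\|$.
Then $u\in K(a)^+$ and $\langle w,u\rangle=0$. So $w$ is a nonnegative combination of those $x_{i,a_i}$ which lie in $u^\perp$. By Carath\'eodory's theorem, $w\in\pos\{x_{i,a_i}:\,i\in I\}$ for some $I$ with $|I|\le n-1$. Consider the polynomial
$$f_a(b):=\prod_{i\in I}\,\prod_{\ell\ne a_i}(b_i-\ell)\cdot
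\prod_{i\notin I}\,\prod_{\ell\ne a_i:\,\langle x_{i,\ell},u\rangle\ge0}(b_i-\ell).$$
Clearly, $f_a(a)\ne0$. Suppose that $b\in[M]^m\setminus A$, $b\ne a$ and $f_a(b)\ne0$. Then $b$ agrees with $a$ on $I$, so $w\in K(b)$. Also, $K(b)$ contains a vector $x$ with $\langle x,u\rangle<0$. The point $w+\varepsilon x$ is closer to $v$ than $w$ for small $\varepsilon>0$, so $d(b)<d(a)$.

Thus the matrix $(f_a(b))_{a,b\notin A}$, ordered by the values of $d$, is triangular with nonzero diagonal, and the polynomials $f_a$ are linearly independent.
For $i\notin I$, the degree of $f_a$ in $b_i$ is less than $M-r_i$. Hence each $f_a$ is a combination of monomials $\prod b_i^{e_i}$ with $e\in\{0,\dots,M-1\}^m$ such that $e_i\ge M-r_i$ for at most $n-1$ indices.
There are $M^m\P\{S(r/M)<n\}$ such monomials, and this number bounds $M^m-|A|$.

{\it The upper bound.} Take $a\in A$ and consider the continuously differentiable function
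$$F_a(u):=2\langle v,u\rangle-\sum_{i\le m}\langle x_{i,a_i},u\rangle_+^2 .$$
By Carath\'eodory's theorem and the assumption on $v$, we can write $v=\sum_{j\le n}t_jy_j$, where all $t_j>0$ and $(y_j)$ is a basis chosen among the $x_{i,a_i}$. Therefore
$$F_a(u)\le\sum_{j\le n}\bigl(2t_j\langle y_j,u\rangle-\langle y_j,u\rangle_+^2\bigr)\to-\infty\quad\mbox{as }\|u\|\to\infty.$$
Let $u$ be a maximizer of $F_a$ and $g(a):=F_a(u)$. The gradient vanishes at $u$, that is, $v=\sum_i\langle x_{i,a_i},u\rangle_+\,x_{i,a_i}$.
Hence $I:=\{i:\,\langle x_{i,a_i},u\rangle>0\}$ has at least $n$ elements. This time, put
$$f_a(b):=\prod_{i\notin I}\,\prod_{\ell\ne a_i}(b_i-\ell)\cdot
\prod_{i\in I}\,\prod_{\ell\ne a_i:\,\langle x_{i,\ell},u\rangle>0}(b_i-\ell).$$
Again $f_a(a)\ne0$. If $b\in A\setminus\{a\}$ and $f_a(b)\ne0$, then $\langle x_{i,b_i},u\rangle\le0<\langle x_{i,a_i},u\rangle$ whenever $b_i\ne a_i$. It follows that $g(b)\ge F_b(u)>g(a)$.
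So the polynomials $f_a$, $a\in A$, are linearly independent.
They are combinations of monomials with $e\in\{0,\dots,M-1\}^m$ such that $e_i<s_i$ for at least $n$ indices, and there are $M^m\P\{S(s/M)\ge n\}$ of those.
\end{proof}

\begin{proof}[Proof of Theorem~D]
Let $x_{i,\ell}$, $\ell\le M$, be copies of $X_i$, all independent. Almost surely, Lemma~\ref{lem-finite} applies with $v=Y$ and with the best possible (random) $r_i,s_i$. The expectation of $M^{-m}|A|$ is exactly $\P\{Y\in\pos\{X_1,\dots,X_m\}\}$.
By the Glivenko--Cantelli theorem for half-spaces, $r_i/M$ and $s_i/M$ converge almost surely, as $M\to\infty$, to the infimum and the supremum of $\P\{\langle X_i,u\rangle<0\}$ over $u\in\Sph^{n-1}$.
Since $\P\{S(\alpha)\ge n\}$ is continuous and nondecreasing in $\alpha$, bounded convergence completes the proof.
\end{proof}

\section{Applications to general random walks}\label{sec-walks}

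Let $Z_N^-$ be the number of cycles $\gamma$ with $U_\gamma<\alpha_{|\gamma|}$, and $Z_N^+$ the number of cycles with $U_\gamma<1-\alpha_{|\gamma|}$. Thus $Z_N^-\le Z_N\le Z_N^+$.

\begin{prop}\label{prop-sandwich}
For any random walk in $\R^n$ and any $N\ge0$,
$$\P\{Z_N^+<n\}\le\P\{T>N\}\le2\,\P\{Z_N^-<n\}-\P\{Z_N^+<n-1\}.$$
\end{prop}
\begin{proof}
We have $\alpha_k\le\P\{\langle W(k),u\rangle<0\}\le1-\alpha_k$ for all $u\ne 0$. Lemma~\ref{lem-cycles} and Theorem~D, applied conditionally on $\sigma$, give
$$\P\{Z_N^+<n\}\le\P\{Y\notin\CC_N\}\le\P\{Z_N^-<n\}.$$
This implies the lower bound. A proper convex cone lies in a half-space, so almost surely it does not contain both $Y$ and $-Y$. Hence
\begin{equation}\label{eq-two-points}
\P\{T>N\}=2\,\P\{Y\notin\CC_N\}-\P\{Y\notin\CC_N\mbox{ and }-Y\notin\CC_N\}.
\end{equation}
For $n=1$ we are done. For $n\ge2$, condition on $Y$ and project the walk onto $Y^\perp$. This does not decrease the numbers $\alpha_k$.
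By the lower bound in dimension $n-1$, with probability at least $\P\{Z_N^+<n-1\}$ the projection of $\CC_N$ is not all of $Y^\perp$.
In that case neither $Y$ nor $-Y$ is an interior point of $\CC_N$, and almost surely neither is a boundary point. This gives the required lower bound for the last term of \eqref{eq-two-points}.
\end{proof}

The next statement shows that, at a geometric time, the Gaussian walk is the most likely to have absorbed the origin.

\begin{prop}\label{prop-extremal}
For any random walk in $\R^n$ and any $t\ge1$,
$$\P\{T\le G_t\}\le\E\,p_n(G_t)\le\P\{\Poi(\tfrac12\ln t)\ge n\}.$$
\end{prop}
\begin{proof}
The second inequality follows from \eqref{eq-Z}, because $Z_{G_t}$ is Poisson with mean $\frac12\ln t$.
For the first, note that $\{T\le N\}$ is an open condition on the steps. Adding a small Gaussian noise to them and using Fatou's lemma, we may assume that $\xi$ has a density.

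For $N\ge1$, the generators of $\CC_N$ are then in linear general position almost surely, so $\CC_N$ is a subspace only if it equals $\R^n$. Thus $\kappa(\CC_N^+)=\one_{\{\CC_N=\R^n\}}$, and the same is true of $\QQ_N$.
By Lemma~\ref{lem-cycles}, $\P\{T\le G_t\}=\P\{\QQ_{G_t}=\R^n\}$.

At time $G_t$ the cycle sums form a Poisson process. Their number is $\Poi(\ln t)$, and given this number they are i.i.d.\ with a density.
The theorem of Wagner and Welzl \cite{WW} states that the probability for the convex hull of a given number of i.i.d.\ points with a density to contain the origin is at most Wendel's value, which is attained by every symmetric density.
Hence $\P\{T\le G_t\}$ does not exceed its value for the Gaussian walk, which is $\E\,p_n(G_t)$ by \eqref{eq-KVZ}.
\end{proof}

\begin{proof}[Proof of Theorem~A]
{\it The additive estimate.} Let $a:=\P\{Z_N^-\le n\}$ and $b:=\P\{Z_N^+<n-1\}$. By \eqref{eq-Z} we have $q_n(N)\in[b,a]$, and by Proposition~\ref{prop-sandwich} we have $\P\{T>N\}\in[b,2a-b]$. So the left side of \eqref{eq-additive} is at most $2(a-b)$. Writing $D:=Z_N^+-Z_N^-$, we have
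$$a-b=\P\{n-1-D\le Z_N^-\le n\},\qquad\E D=\sum_{k\le N}\frac{1-2\alpha_k}k\le2\Delta.$$
Condition on $\sigma$ and on the set of cycles counted by $D$. Then $Z_N^-$ is binomial with parameter $\frac12$. Whatever the number of trials, it takes a value $j\ge0$ with probability at most $\binom{2j}j4^{-j}\le(j+1)^{-1/2}$.
The sum of these bounds over $\max(0,n-1-D)\le j\le n$ is at most $2(D+2)/\sqrt{n+1}$. Hence $a-b\le4(\Delta+1)/\sqrt n$, which proves \eqref{eq-additive}.

{\it The upper bound in \eqref{eq-multiplicative}.} The variable $Z^-_{G_N}$ is Poisson with mean $\lambda=\sum_k\alpha_k(1-1/N)^k/k$, and $0\le\frac12\ln N-\lambda\le\Delta$. By \eqref{eq-geometric} and Proposition~\ref{prop-sandwich},
\begin{equation}\label{eq-upper}
\P\{T>N\}\le2\,\P\{T>G_N\}\le4\,\P\{\Poi(\lambda)<n\}\le4e^\Delta\,\P\{\Poi(\tfrac12\ln N)<n\}.
\end{equation}
It remains to use \eqref{eq-q-poisson}.

{\it The lower bound in \eqref{eq-multiplicative}.} Put $A:=\lceil48e^\Delta\rceil^2$. By Proposition~\ref{prop-extremal}, \eqref{eq-geometric} and \eqref{eq-q-regular},
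$$\P\{T>G_{AN}\}\ge\E\,q_n(G_{AN})\ge\frac{q_n(AN)}2\ge\frac{q_n(N)}{2\sqrt A}.$$
On the other hand, the upper bound just proved and \eqref{eq-q-regular} give
$$\P\{T>G_{AN}\}\le\P\{T>N\}+\frac1{AN}\sum_{M=0}^{N-1}\P\{T>M\}\le\P\{T>N\}+\frac{12e^\Delta}A\,q_n(N).$$
Therefore $\P\{T>N\}\ge q_n(N)/(4\sqrt A)\ge e^{-\Delta}q_n(N)/200$.

{\it The bound on $\Delta$.} We have $B\ge1$, and the Berry--Esseen inequality gives $\frac12-\alpha_k\le B/\sqrt k$. Hence
$\Delta\le\sum_{k\le B^2}\frac1{2k}+\sum_{k>B^2}Bk^{-3/2}\le\ln B+4$.
\end{proof}

\begin{cor}\label{cor-clt}
Let $\Phi$ be the standard normal distribution function. For any random walk in $\R^n$,
$$\sup_{x\in\R}\bigl|\P\{\ln T\le2n+2x\sqrt n\}-\Phi(x)\bigr|\le\frac{C(\Delta+1)}{\sqrt n}.$$
For any sequence of walks with $\Delta=o(n)$ and any fixed $a>2$,
$$\lim_{n\to\infty}\frac1n\ln\P\{T>e^{an}\}=-\Bigl(\frac a2-1-\ln\frac a2\Bigr).$$
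The right side equals $-1$ at $a=C_*=6.29\ldots$
\end{cor}
\begin{proof}
Let $|x|\le\sqrt n/2$ and $N=\lfloor e^{2n+2x\sqrt n}\rfloor$. Both the mean and the variance of $V_N$ equal $n+x\sqrt n+O(1)$. By the Berry--Esseen inequality,
$$p_n(N)=\Phi\bigl(x(1+x/\sqrt n)^{-1/2}\bigr)+O(n^{-1/2})=\Phi(x)+O(n^{-1/2}).$$
Now use \eqref{eq-additive}; the other values of $x$ are covered by monotonicity.
By \eqref{eq-q-poisson}, and by \eqref{eq-upper} for the Gaussian walk, $q_n(N)$ is within a factor $4$ of $\P\{\Poi(\frac12\ln N)<n\}$. So the second assertion follows from \eqref{eq-multiplicative} and Stirling's formula.
\end{proof}

\begin{rem}
Let $\xi$ be standard Gaussian with probability $\rho$, and zero otherwise. Then $\Delta=\frac12\ln\frac1\rho$, and $W$ is a time change of the Gaussian walk which shifts $\ln T$ by $2\Delta$, up to an error bounded in probability.
So the condition $\Delta=o(\sqrt n)$ for the central limit theorem cannot be relaxed to $\Delta=O(\sqrt n)$.
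In the same example $\P\{T>N\}/q_n(N)\to e^\Delta$ as $N\to\infty$, so the upper bound in \eqref{eq-multiplicative} is optimal up to the factor $4$.
\end{rem}

\section{Symmetric random walks}\label{sec-symmetric}

Recall that $R_N$ is the rank of the marked cycle sums. The following proposition combines Lemma~\ref{lem-cycles} with the classical way of counting the regions of a hyperplane arrangement through the ranks of its subarrangements (see \cite{Z}).

\begin{prop}\label{prop-rank}
For any symmetric walk in $\R^n$ and any $N\ge0$,
\begin{equation}\label{eq-rank1}
\P\{R_N<n\}\le\P\{T>N\}\le2\,\P\{R_N<n\}
\end{equation}
and
\begin{equation}\label{eq-rank2}
\bigl|\P\{T\le N\}-\E(-1)^{n-R_N}\bigr|\le\P\{\xi_1,\dots,\xi_N\mbox{ do not span }\R^n\}.
\end{equation}
\end{prop}
\begin{proof}
The law of $\QQ_N$ is unchanged if the cycle sums are multiplied by independent random signs $\varepsilon_\gamma$. For fixed cycle sums and any $u\in\R^n$,
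$$\E_\varepsilon\prod_\gamma\one_{\{\varepsilon_\gamma\langle X_\gamma,u\rangle\ge0\}}
=\prod_\gamma\frac{1+\one_{\{\langle X_\gamma,u\rangle=0\}}}2=\E_U\one_{\XX_N^\perp}(u),$$
where the last expectation is over the marks. The subspace $\XX_N^\perp$ has dimension $n-R_N$. Apply the two functionals from the proof of Lemma~\ref{lem-cycles}. Together with that lemma, this yields
$$\P\{Y\notin\CC_N\}=\P\{R_N<n\},\qquad\E\,\kappa(\CC_N^+)=\E(-1)^{n-R_N}.$$
The first identity and \eqref{eq-two-points} give \eqref{eq-rank1}.
If the steps span $\R^n$, then $\kappa(\CC_N^+)=\one_{\{T\le N\}}$. Otherwise $T>N$ and $|\kappa(\CC_N^+)|\le1$. This gives \eqref{eq-rank2}.
\end{proof}

For a subspace $E$, write $\rho(E):=\P\{\xi\notin E\}$.

\begin{lemma}\label{lem-LO}
For any symmetric walk and any subspace $E$ with $\rho(E)>0$, we have $\P\{W(k)\in E\}\le(k\rho(E))^{-1/2}$.
\end{lemma}
\begin{proof}
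Condition on the first $k$ steps up to their signs, and let $J$ be the number of those outside $E$. Choose $u\in E^\perp$ not orthogonal to any of these $J$ steps.
By the Littlewood--Offord inequality of Erd\H os \cite{Er}, the conditional probability of $\langle W(k),u\rangle=0$ is at most $\binom J{\lfloor J/2\rfloor}2^{-J}\le(J+1)^{-1/2}$.
As $J$ is binomial, $\E(J+1)^{-1}\le(k\rho(E))^{-1}$, and Jensen's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem~B]
The function $u\mapsto\rho(u^\perp)$ is positive and lower semicontinuous on $\Sph^{n-1}$, so $\Lambda<\infty$. Taking $E=\{0\}$, we see that $\Lambda\ge2n$. By increasing $C$, we may assume that $x\ge12\sqrt n$.

{\it The lower tail.} Here symmetry is not used. Choose $E$ of codimension $d\ge1$ with $\rho:=\rho(E)\le e^{2d+1-\Lambda}$, and let $N:=\lfloor e^{\Lambda-x}\rfloor$.
Discard the steps lying in $E$ and project the others onto $E^\perp$. This produces a random walk in dimension $d$; let $T'$ be its absorption time.
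The number $G'$ of steps retained among the first $G_{N+1}$ is independent of the new walk and is distributed as $G_{1+\rho N}$. If $T\le G_{N+1}$, then $T'\le G'$. By \eqref{eq-geometric} and Proposition~\ref{prop-extremal},
$$\P\{T\le N\}\le e\,\P\{\Poi(\lambda)\ge d\},\qquad\lambda:=\tfrac12\ln\bigl(1+e^{2d+1-x}\bigr).$$
If $x\le2d+1$, then $\lambda\le d-x/4$, and the last probability is at most $\exp(-x^2/(32d))$. Otherwise $\lambda\le e^{2d+1-x}<1$, and it is at most $\lambda^d/d!\le e^{2d+1-x}/d!\le Ce^{-x}$.

{\it The upper tail.} Put $y:=(x-3)/6\ge x/12\ge\sqrt n$ and
$$K:=\lceil e^{\Lambda-2n+4y}\rceil,\qquad N:=\lceil e^{\Lambda+6y+2}\rceil<e^{\Lambda+x}.$$
Let $k_1\le k_2\le\dots$ be the lengths of the marked cycles longer than $K$ in a uniform permutation of $[G_N]$. They form a Poisson process, and the mean number of them not exceeding $k\ge K$ is
$$\lambda(k):=\sum_{K<i\le k}\frac{(1-1/N)^i}{2i}\le\frac12\ln\frac kK.$$
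Also, $\lambda(\infty)\ge\frac12(\ln N-1-\ln K)>n+y$.
We can realize the lengths as $k_j=\min\{k:\,\lambda(k)\ge\Gamma_j\}$, where $\Gamma_j$ are the partial sums of independent standard exponential variables.
By the maximal form of Bernstein's inequality, the event $\Omega:=\{\max_{j\le n}|\Gamma_j-j|\le y\}$ has probability at least $1-2\exp(-c\min(y,y^2/n))$.

On $\Omega$ there are at least $n$ such cycles, and $k_j\ge Ke^{2\Gamma_j}\ge e^{\Lambda-2(n-j)+2y}$ for $j\le n$.
By the definition of $\Lambda$, every subspace $E$ with $\dim E<j$ has $\rho(E)\ge e^{2(n-j)-\Lambda}$, so $k_j\rho(E)\ge e^{2y}$.
Condition on the lengths and reveal the cycle sums one by one. By Lemma~\ref{lem-LO}, each of the first $n$ falls into the span of its predecessors with probability at most $e^{-y}$. Using \eqref{eq-geometric} and \eqref{eq-rank1}, we conclude that
$$\P\{T>N\}\le4\,\P\{R_{G_N}<n\}\le8\exp\bigl(-c\min(y,y^2/n)\bigr)+4ne^{-y}.$$
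Since $n\le y^2$, this is the required bound.
\end{proof}

\section{The standard walk on $\Z^n$}\label{sec-lattice}

In this section $\xi$ is uniform on $\{\pm e_1,\dots,\pm e_n\}$. Unless stated otherwise, $n$ is large and $N\ge e^{\sqrt n}$, so that $1\le z\le\sqrt n$. We put
$$\mu:=\min\bigl(p_n(N),q_n(N)\bigr),\qquad L:=n^6,$$
and call a cycle {\it short} if its length is at most $L$, and {\it long} otherwise.

In view of \eqref{eq-rank2}, we have to understand the linear dependencies in $\XX_N$. Two of them have probability of order $1/n$: a cycle of length two with zero sum, and two fixed points carrying parallel steps. They produce the correction term in \eqref{eq-expansion}. We will show that all the others are negligible.

\subsection{Auxiliary estimates}

Let $1\le j\le n$. Changing the $i$-th summand of $V_N$ from $0$ to $1$ multiplies the probability of an outcome by $1/(2i-1)$. Hence
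\begin{equation}\label{eq-odds}
\frac{\ln N}4\le\sum_{i=j+1}^N\frac1{2i-1}\le\frac{j\,\P\{V_N=j\}}{\P\{V_N=j-1\}}\le\sum_{i=2}^N\frac1{2i-1}\le\ln N,
\end{equation}
and the upper bound is valid for all $j\le N$. The lower bound implies $p_{j-1}(N)\le5z\,p_j(N)$, so that
\begin{equation}\label{eq-p-regular}
p_{n-i}(M)\le(5z)^ip_n(N),\qquad i\ge0,\quad M\le N.
\end{equation}
In particular, \eqref{eq-q-regular} and \eqref{eq-p-regular} give
\begin{equation}\label{eq-mu}
\mu\ge\min\bigl((5z)^{-n},N^{-1/2}\bigr)\ge e^{-\sqrt N}.
\end{equation}

\begin{lemma}\label{lem-subspace}
Let $k>L$ and $\varepsilon_k:=\sqrt{8n/k}$. For any subspace $E$ of codimension $d\ge1$, we have $\P\{W(k)\in E\}\le\varepsilon_k^d$.
\end{lemma}
\begin{proof}
There are $d$ coordinates which, on $E$, are functions of the remaining ones. Condition on the coordinate used by each step; then the coordinates of $W(k)$ become independent.
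Outside an event of probability at most $ne^{-k/(8n)}\le k^{-n/2}$, every coordinate is used at least $k/(2n)$ times, and so has no atom larger than $\sqrt{2n/k}$.
Hence $\P\{W(k)\in E\}\le(2n/k)^{d/2}+k^{-n/2}\le\varepsilon_k^d$.
\end{proof}

Call a finite family of vectors {\it redundant} if each of its members lies in the span of the others. (A single vector is redundant when it is zero.)
Let $\pi(k_1,\dots,k_j)$ be the probability that the independent vectors $W_1(k_1),\dots,W_j(k_j)$ form a redundant family. Thus $\pi(1)=0$, $\pi(2)=\frac1{2n}$ and $\pi(1,1)=\frac1n$.

\begin{lemma}\label{lem-redundant}
For $1\le\theta\le5\sqrt n$,
$$\sum_{j\ge1}\frac{\theta^j}{j!}\sum_{\substack{k_1,\dots,k_j\le L\\k_1+\dots+k_j\ge3}}\frac{\pi(k_1,\dots,k_j)}{k_1\cdots k_j}\le\frac{C\theta^4}{n^2}.$$
\end{lemma}
\begin{proof}
Write $m:=k_1+\dots+k_j$ and $m_0:=\lfloor n/500\rfloor$. We refer to $\theta^j/(j!\,k_1\cdots k_j)$ as the weight of a term.

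{\it Terms with $m\le m_0$.} In a redundant family, no coordinate is used by exactly one of the $m$ steps. So at least $\lceil m/2\rceil$ steps use a coordinate that was used earlier, and $\pi\le2^m(m/n)^{\lceil m/2\rceil}$.
The total weight for a given $m$ is the coefficient of $t^m$ in $(1-t)^{-\theta}$, namely
$$\frac{\theta(\theta+1)\cdots(\theta+m-1)}{m!}\le\Bigl(\frac{e(\theta+m)}m\Bigr)^m.$$
Hence $m=3$ contributes at most $C\theta^3/n^2$, and the larger values of $m$ contribute at most
$$\sum_{4\le m\le m_0}\biggl[\Bigl(\frac{4e\theta}{\sqrt{mn}}\Bigr)^m+\Bigl(\frac{16e^2m}n\Bigr)^{m/2}\biggr]\le\frac{C\theta^4}{n^2}.$$
Here we used $\theta\le5\sqrt n$ and $16e^2m_0/n\le\frac14$.

{\it Terms with $j>n^{3/4}$.} Their total weight is at most $\sum_{j>n^{3/4}}(\theta(1+\ln L))^j/j!\le\exp(-n^{3/4})$.

{\it Terms with $m>m_0$ and $j\le n^{3/4}$.} Counting repetitions among the first $m_0$ steps as above, we see that more than $m_0/2$ coordinates are used, except with probability at most $2^{-m_0}$.
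Condition on such a choice of coordinates. The $n\times j$ matrix with columns $W_i(k_i)$ then has independent rows.
If its columns are redundant, its kernel lies in no coordinate hyperplane, and therefore contains a vector with no zero coordinates. Moreover, some $j$ rows already define this kernel.

Fix a set of $j$ rows and reveal them. If their kernel contains a vector with no zero coordinates, select one such vector $w$. Every other row which corresponds to a used coordinate is orthogonal to $w$ with probability at most $\frac12$, because reversing one step changes the inner product. The union bound over the sets of rows gives
$$\pi\le2^{-m_0}+n^j2^{j-m_0/2}\le e^{-cn}.$$
The total weight of all terms is at most $\exp(\theta(1+\ln L))=e^{o(n)}$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~C}

For a family $I$ of vectors, let $\nu(I):=|I|-\rank I$. Let $\Short\subset\XX_N$ be the family of sums over short marked cycles, and put
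$$R^*:=\min\bigl(n,Z_N-\nu(\Short)\bigr)\ge R_N.$$

\begin{lemma}[Long cycles]\label{lem-long}
We have $\P\{R_N\ne R^*\}\le Cz^2\mu/n^2$.
\end{lemma}
\begin{proof}
If $R_N<R^*$, then $R_N<n$ and $\nu(\XX_N)>\nu(\Short)$. So the sum over some long marked cycle lies in the span of the other members of $\XX_N$, and this span is a proper subspace. By \eqref{eq-palm} and Lemma~\ref{lem-subspace},
$$\P\{R_N\ne R^*\}\le\sum_{L<k\le N}\frac1{2k}\sum_{d=1}^n\varepsilon_k^d\,\P\{R_{N-k}=n-d\}.$$
We estimate the right side in two ways. First, \eqref{eq-Z} and \eqref{eq-p-regular} give
$$\P\{R_{N-k}=n-d\}\le\P\{Z_{N-k}\ge n-d\}\le(5z)^{d+1}p_n(N).$$
Since $5z\varepsilon_k\le\frac12$, the double sum is at most $Cz^2p_n(N)\sum_{k>L}\varepsilon_k/k\le Cz^2p_n(N)/n^2$.

Second, \eqref{eq-rank1} and Theorem~A with $B=\sqrt n$ give $\P\{R_M<n\}\le C\sqrt n\,q_n(M)$. By \eqref{eq-q-regular}, the double sum is therefore at most
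$$Cn\,q_n(N)\sum_{L<k\le N}k^{-3/2}\sqrt{\frac N{\max(N-k,1)}}\le\frac{Cn\,q_n(N)}{\sqrt L}=\frac{Cq_n(N)}{n^2}.$$
The smaller of the two bounds gives the result.
\end{proof}

\begin{lemma}[Short cycles]\label{lem-short}
We have
$$\Bigl|\E(-1)^{n-R^*}-p_n(N)-\frac{p_n(N)-p_{n-2}(N)}{8n}\Bigr|\le\frac{Cz^4\mu}{n^2}.$$
\end{lemma}
\begin{proof}
Let $\varphi(r):=(-1)^{(n-r)_+}$, so that $(-1)^{n-R^*}=\varphi(Z_N-\nu(\Short))$. The average of $\varphi(r)$ and $\varphi(r+1)$ is $\one_{\{r\ge n\}}$. Hence, by \eqref{eq-Z},
\begin{equation}\label{eq-phi}
\E\,\varphi(Z_M+i)=p_{n-i}(M),\qquad M\ge1,\quad i\ge0.
\end{equation}
By M\"obius inversion,
$$\varphi(Z_N-\nu(\Short))=\sum_{J\subset\Short}D(J),\qquad D(J):=\sum_{I\subset J}(-1)^{|J\setminus I|}\varphi(Z_N-\nu(I)).$$
We have $\E D(\emptyset)=p_n(N)$. If some member of $J$ is outside the span of the others, then adding it to $I$ does not change $\nu(I)$, and the terms of $D(J)$ cancel in pairs. So among nonempty families only the redundant ones contribute. By \eqref{eq-palm},
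\begin{equation}\label{eq-cluster}
\E(-1)^{n-R^*}=p_n(N)+\sum_{j\ge1}\frac1{2^jj!}\sum_{\substack{k_1,\dots,k_j\le L\\m:=k_1+\dots+k_j\le N}}\frac{\E\,\Psi_{k_1,\dots,k_j}}{k_1\cdots k_j},
\end{equation}
where, with $\nu_I:=\nu\bigl((W_i(k_i))_{i\in I}\bigr)$ and with $\E_Z$ denoting expectation over $Z_{N-m}$ only,
$$\Psi_{k_1,\dots,k_j}:=\sum_{I\subset[j]}(-1)^{j-|I|}\,\E_Z\,\varphi(Z_{N-m}+j-\nu_I).$$
As before, $\Psi$ vanishes unless the vectors $W_i(k_i)$ form a redundant family.

We claim that $|\Psi|\le2(10z)^j\mu$. Let first $m\le N/2$. By \eqref{eq-phi}, $\Psi$ is a signed sum of $2^j$ numbers $p_{n-i}(N-m)$ with $0\le i\le j$. Each of them is at most $(5z)^jp_n(N)$, by \eqref{eq-p-regular}.
The signs add up to zero, so $-\Psi$ is the same signed sum of the numbers $q_{n-i}(N-m)$. Each of these is at most $\sqrt2\,q_n(N)$, by \eqref{eq-q-regular}. This proves the claim in this case.
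If $m>N/2$, then $j\ge N/(2L)\ge\sqrt N$, and \eqref{eq-mu} gives $|\Psi|\le2^j\le(10z)^j\mu$.

By the claim and Lemma~\ref{lem-redundant} with $\theta=5z$, the terms of \eqref{eq-cluster} with $m\ge3$ contribute at most $Cz^4\mu/n^2$ in absolute value. The term with $m=1$ is zero.
The two terms with $m=2$, corresponding to the lengths $(2)$ and $(1,1)$, equal
$$\frac14\cdot\frac1{2n}\bigl(p_n(N-2)-p_{n-1}(N-2)\bigr)\quad\mbox{and}\quad
\frac18\cdot\frac1n\bigl(p_{n-1}(N-2)-p_{n-2}(N-2)\bigr).$$
Their sum is $(p_n(N-2)-p_{n-2}(N-2))/(8n)$. Finally, for $i\in\{n-2,n\}$, estimates \eqref{eq-q-regular} and \eqref{eq-p-regular} give
$$0\le p_i(N)-p_i(N-2)\le\frac2N\,\P\{n-4\le V_{N-2}<n\}\le\frac{Cz^4\mu}N,$$
so $N-2$ may be replaced by $N$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
The first $N$ steps fail to span $\R^n$ with probability at most $ne^{-N/n}$, which is less than $\mu/n^2$ by \eqref{eq-mu}. Thus \eqref{eq-expansion} follows from \eqref{eq-rank2} and Lemmas~\ref{lem-long} and~\ref{lem-short}.

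Now let $n$ and $N$ be arbitrary. The lower bound in \eqref{eq-ratio} is the known inequality \eqref{eq-onesided}. For $n\ge n_0$ and $N\ge e^n$, the upper bound follows from \eqref{eq-expansion} with $z=1$.
For $n\ge n_0$ and $N<e^n$, it holds because $\E V_N\le n/2$, and hence $q_n(N)\ge1-e^{-cn}$. For $n<n_0$, it follows from \eqref{eq-multiplicative} after increasing $C$.
\end{proof}

\begin{rem}
By \eqref{eq-expansion} and \eqref{eq-p-regular}, the ratio $\P\{T\le N\}/p_n(N)$ tends to $1$ if $n\to\infty$ and $\ln N/\sqrt n\to\infty$. This is no longer true when $\ln N\sim A\sqrt n$ for a large constant $A$. Indeed, the upper bound in \eqref{eq-odds} gives $p_{n-2}(N)\ge n(n-1)p_n(N)/\ln^2N$. By \eqref{eq-expansion}, the ratio is then at most $1-\frac1{8A^2}+\frac C{A^4}+o(1)$.
\end{rem}

\begin{rem}
The threshold is the same if boundary points of the hull are counted. By \cite[Theorem~1.1]{BZ}, the leftmost probability in \eqref{eq-onesided} equals the probability that the open cone $\{u:\,\langle X_\gamma,u\rangle>0\mbox{ for all }\gamma\}$ is nonempty.
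Averaging its indicator over signs gives $\E_U(-1)^{Z_N}\one_{\XX_N^\perp}$, and applying $\kappa$ shows that this probability is $\E(-1)^{Z_N-R_N}$.
If $\nu(\Short)>0$, then $\Short$ has a nonempty redundant subfamily; by \eqref{eq-palm} and Lemma~\ref{lem-redundant}, this has probability at most $C/n$. Since $\E(-1)^{(Z_N-n)_+}=q_n(N)$ by \eqref{eq-Z}, Lemma~\ref{lem-long} yields
$$\bigl|\P\bigl\{0\notin\conv\{W(k):\,1\le k\le N\}\bigr\}-q_n(N)\bigr|\le C/n$$
for $N\ge e^{\sqrt n}$, and then for all $N$ by monotonicity. The order $1/n$ is optimal, as $\P\{W(2)=0\}=\frac1{2n}$.
\end{rem}

\end{document}
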